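\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Building Anosov flows from hyperbolic plugs:\\ a short proof of the gluing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'eguin, Bonatti and Yu which produces an Anosov flow by gluing the exit boundary of a hyperbolic plug to its entrance boundary. We write the return map in cross form and make it hyperbolic by a convex combination. The proof uses no Markov partition, linearization, distortion estimate or contact structure. The vector field is only assumed to be $C^1$ and is not perturbed; attractors, repellers and non-orientable manifolds are allowed.
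\end{abstract}

\section{Introduction}

\subsection{General setting and aim}

Many Anosov flows on closed three-manifolds are assembled from pieces whose boundary is transverse to the flow. The non-transitive flow of Franks and Williams \cite{FW} and the transitive flow of Bonatti and Langevin \cite{BL} are the classical examples. B\'eguin, Bonatti and Yu \cite{BBY} proved a general gluing theorem for such pieces, which has become a standard source of examples. The difficulty in this theorem is that the gluing creates new recurrent orbits. Some of them never come close to the hyperbolic sets of the pieces, so their hyperbolicity has to come from the choice of the gluing map.

Our aim is to show that this choice can be made by a simple formula, and to deduce the gluing theorem from textbook facts.

\subsection{Hyperbolic plugs}

We use the terminology of \cite{BBY}. Let $U$ be a compact three-manifold, possibly disconnected or non-orientable, and let $X$ be a non-singular $C^1$ vector field transverse to $\partial U$. The flow $X^t$ enters through $\partial^{in}U$ and leaves through $\partial^{out}U$. Let $\Lambda$ be the set of points whose orbit is defined for all times. The pair $(U,X)$ is a \emph{hyperbolic plug} if $\Lambda$ is hyperbolic, with one-dimensional strong bundles $E^s$ and $E^u$. Its \emph{entrance} and \emph{exit laminations} are
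\[
\cL^s=W^s(\Lambda)\cap\partial^{in}U,\qquad \cL^u=W^u(\Lambda)\cap\partial^{out}U .
\]

A complementary component of a lamination of a surface is a \emph{strip} if it is homeomorphic to $\RR^2$ and its accessible boundary is a pair of non-compact leaves, asymptotic to each other at both ends. The plug has \emph{filling MS-laminations} if all the complementary components of $\cL^s$ and of $\cL^u$ are strips. (The letters MS refer to Morse--Smale properties shared by the laminations of all hyperbolic plugs. We will not need these properties.)

A diffeomorphism $\varphi\colon\partial^{out}U\to\partial^{in}U$ is a \emph{strongly transverse gluing map} if $\cL^s$ and $\varphi(\cL^u)$ are transverse and every complementary component of their union is a \emph{rectangle}. This means that the component is the diffeomorphic image of $(0,1)^2$ under an immersion of $[0,1]^2$ which sends the horizontal sides into leaves of $\cL^s$ and the vertical sides into leaves of $\varphi(\cL^u)$. Two triples $(U,X,\varphi)$ and $(U,Y,\psi)$ are \emph{strongly isotopic} if they are joined by a continuous path of hyperbolic plugs with filling MS-laminations and strongly transverse gluing maps.

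The closed manifold $U/\varphi$ receives its differentiable structure from flow boxes along the glued surface. The flow induced by $X$ on it is $C^1$, and is smooth if $X$ and $\varphi$ are.

\subsection{The gluing theorem}

The main result of \cite{BBY} is the following.

\begin{theorem}[{\cite[Theorem 1.5]{BBY}}]\label{t.BBY}
Suppose that the hyperbolic plug $(U,X)$ has filling MS-laminations, that $\Lambda$ contains no attractor and no repeller, and that $\varphi$ is a strongly transverse gluing map. Then $(U,X,\varphi)$ is strongly isotopic to a triple $(U,Y,\psi)$ such that $Y$ induces an Anosov flow on $U/\psi$.
\end{theorem}

We will prove it in a sharper form.

\begin{theorem}\label{t.main}
Let $(U,X)$ be a hyperbolic plug with filling MS-laminations, and let $\varphi$ be a strongly transverse gluing map. There is a smooth isotopy $(g_t)_{t\in[0,1]}$ of $\partial^{in}U$, starting at the identity and supported in a compact set disjoint from $\varphi(\cL^u)$, such that $X$ induces an Anosov flow on $U/(g_1\circ\varphi)$.
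\end{theorem}

All the maps $g_t\circ\varphi$ send $\cL^u$ to the same lamination, so they are all strongly transverse. Theorem~\ref{t.BBY} therefore follows, with $Y=X$ and $\psi=g_1\circ\varphi$.

\subsection{Earlier proofs and the present one}

The proof in \cite{BBY} first perturbs $X$ to obtain an affine Markov partition. It then normalizes the gluing map with respect to a pair of smooth invariant foliations. Finally it composes the gluing map with two diffeomorphisms, one for each foliation, which are controlled by a distortion estimate for holonomies. Paulet \cite{Pa} extended the theorem to quasi-transverse boundaries and to plugs containing attractors or repellers, again allowing a deformation of $X$.

Question 1.4 of \cite{BBY} asks whether $X$ can be left unchanged. Hozoori \cite{Ho} recently answered it positively for smooth plugs on oriented manifolds, with attractors and repellers allowed. His proof constructs an adapted contact form which survives the gluing. It relies on an extension theory for such forms, on convex surface theory, and on distortion bounds in the strips. Thus the only additional cases covered by Theorem~\ref{t.main} are $C^1$ vector fields and non-orientable manifolds, and our main contribution is the proof.

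We keep the outline of \cite{BBY}. The problem reduces to a cone condition for the return map to $\partial^{in}U$; this condition already holds outside a compact part of finitely many strips; and one corrects it there with a slowly varying cut-off. What changes is the way the correction is made. Put $I=(-1,1)$, and give a strip coordinates $(x,y)\in\RR\times I$ and its image coordinates $(\xi,\eta)\in I\times\RR$. Outside a compact set, the return map expresses the two short coordinates as functions of the two long ones:
\[
y=b(x,\eta),\qquad \xi=a(x,\eta).
\]
This is the \emph{cross form} of Shilnikov \cite{Sh}, called the implicit representation by Palis and Yoccoz \cite[Section 3]{PY}. In this form the map is invertible when $\partial_\eta b>0$ and $\partial_xa>0$, and hyperbolic when $Da$ and $Db$ are small. These conditions are convex, and they do not couple $a$ with $b$. Moreover, $a$ and $b$ are bounded while $(x,\eta)$ ranges over the whole plane, so a slow cut-off has little effect on the derivatives. It is enough to replace $b$ by
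\[
(1-\chi)\,b+\chi\,\delta\tanh\eta,
\]
with $\delta$ small and $\chi$ a wide bump function, and to treat $a$ in the same way.

Section~\ref{s.elementary} contains the estimates for orbits crossing the plug. Section~\ref{s.normal} establishes the cross form, and Section~\ref{s.perturbation} makes the correction. No result of \cite{BBY}, \cite{Pa} or \cite{Ho} is used.

\section{Definitions and elementary properties}\label{s.elementary}

From now on $(U,X,\varphi)$ is as in Theorem~\ref{t.main}. We assume $\partial U\neq\emptyset$, since otherwise there is nothing to prove. We set
\[
S=\partial^{in}U,\qquad L^s=\cL^s,\qquad L^u=\varphi(\cL^u),
\]
so that both laminations lie on $S$. We fix a Riemannian metric on $U$, and write $|v|$ for the length of a vector and $|v|_N$ for its length modulo $\RR X$. These two quantities are comparable for vectors tangent to $\partial U$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

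\subsection{Classical facts}

Besides the Poincar\'e--Bendixson theorem, we use four standard results. The first two belong to stable manifold theory; see for instance \cite{FH}.

\begin{enumerate}
\item[(F1)] The sets $W^s(\Lambda)$ and $W^u(\Lambda)$ consist of the points whose orbit is defined for all positive, respectively negative, times. They are compact laminations with $C^1$ leaves and continuous tangent planes. There are $c,\lambda>0$ such that $|DX^tv|_N\ge ce^{\lambda t}|v|_N$ for $t\ge0$ and $v$ tangent to $W^u(\Lambda)$, and symmetrically for $W^s(\Lambda)$.
\item[(F2)] (Inclination lemma.) If $v$ is based on $W^s(\Lambda)$ and is not tangent to it, the direction of $DX^tv$ approaches $E^u$ as $t\to+\infty$. The symmetric statement holds for $-X$.
\item[(F3)] (Doering \cite{Do}.) A compact invariant set of a non-singular $C^1$ flow is hyperbolic if the normal bundle of the flow over this set is the sum of two continuous invariant subbundles, one uniformly contracted and the other uniformly expanded.
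\item[(F4)] (Smale \cite{Sm}.) A smooth compactly supported diffeomorphism of $\RR^2$ is isotopic to the identity through a smooth compactly supported isotopy.
\end{enumerate}

\subsection{Strongly transverse laminations}

Strong transversality is needed only for the next lemma.

\begin{lemma}\label{l.fields}
There are continuous, everywhere transverse line fields $H$ and $V$ on $S$ such that $H$ is tangent to $L^s$ and $V$ is tangent to $L^u$.
\end{lemma}

\begin{proof}
Over $L^u$, the lines transverse to $L^u$ form a bundle with affine fibres. By Tietze's theorem and a partition of unity, the section $TL^s$ defined on $L^s\cap L^u$ extends to $L^u$. Together with $TL^s$, this defines $H$ on $L^s\cup L^u$. Define $V$ symmetrically. The two fields are transverse, so they extend as transverse fields to an open neighbourhood of $L^s\cup L^u$.

The complement of this neighbourhood is compact, so it meets only finitely many rectangles. Pull one of them back to $[0,1]^2$. Near the boundary, $H$ and $V$ are spanned by $(1,h)$ and $(k,1)$, where $h=0$ on the horizontal sides and $k=0$ on the vertical sides. Hence $|hk|<1$ near the boundary. Multiply $h$ and $k$ by a cut-off function with values in $[0,1]$, supported in that region and equal to $1$ close to the boundary. This extends the two fields transversely over the square.
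\end{proof}

We decompose each $v\in TS$ as $v=v_H+v_V$ and put $\|v\|=\max(|v_H|,|v_V|)$.

\begin{definition}\label{d.hyp}
Let $0<\kappa<1$. A diffeomorphism $f$ between open subsets of $S$ is \emph{$\kappa$-hyperbolic} at $p$ if, for all $v\in T_pS$ and $v'=Df(v)$,
\[
\max\big(|v_V|,\,|v'_H|\big)\le\kappa\,\max\big(\|v\|,\,\|v'\|\big).
\]
\end{definition}

This condition is unchanged if one replaces $f$ by $f^{-1}$ and exchanges $H$ and $V$.

\subsection{The crossing map}

Let $\tau(p)\in(0,+\infty]$ be the time at which the orbit of $p\in S$ leaves $U$. It is finite exactly on $S\setminus L^s$. By transversality it is $C^1$ there, and the sets $\{\tau\le T\}$ are compact. The \emph{crossing map} $\Gamma(p)=X^{\tau(p)}(p)$ is a $C^1$ diffeomorphism from $S\setminus L^s$ to $\partial^{out}U\setminus\cL^u$. The \emph{return map} is
\[
\Theta=\varphi\circ\Gamma\colon S\setminus L^s\to S\setminus L^u .
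\]

We call a subset of $TS$ an \emph{admissible cone field} if it is closed, invariant under multiplication by scalars, and contains no non-zero vector tangent to $L^s$.

\begin{lemma}\label{l.growth}
For every admissible cone field $\cC$ there are $c,\lambda>0$ such that
\begin{equation}\label{e.growth}
|DX^{t'}v|_N\ \ge\ c\,e^{\lambda(t'-t)}\,|DX^tv|
\end{equation}
for all $p\in S$, all $v\in\cC$ based at $p$, and all real numbers $0\le t\le t'\le\tau(p)$.
\end{lemma}

\begin{proof}
Choose a continuous field $\cK$ of closed cones around $E^u$, not containing $X$, and a time $T$ such that $DX^T$ sends $\cK$ into its interior and more than doubles its vectors. These properties persist on a compact neighbourhood $W$ of $\Lambda$. Hence an estimate of the form \eqref{e.growth} holds for the vectors of $\cK$ along orbit segments contained in $W$. Since $\Lambda$ is the maximal invariant set, there is $T_0$ such that every point whose orbit is defined on $[-T_0,T_0]$ lies in $W$.

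By (F2), each unit vector of $\cC$ based on $L^s$ enters the interior of $\cK$ at some time larger than $T_0$. By compactness, there are $T_1$ and an open neighbourhood $O$ of $L^s$ such that each vector of $\cC$ based in $O$ enters $\cK$ at some time in $[T_0,T_1]$. Outside $O$, the function $\tau$ is bounded.

So \eqref{e.growth} holds once we discard an initial and a final time interval of uniformly bounded lengths. Flowing for a bounded time changes $|\cdot|$ and $|\cdot|_N$ by bounded factors, and the two are comparable on $TS$. Restoring the discarded intervals therefore affects only $c$.
\end{proof}

\begin{corollary}\label{c.crossing}
\begin{enumerate}
\item For every $\eps\in(0,1)$, the map $\Theta$ is $\eps$-hyperbolic outside a compact subset of $S\setminus L^s$.
\item For every admissible cone field $\cC$ there is $C$ such that $|d\tau(v)|\le C\|D\Theta(v)\|$ for all $v\in\cC$ based in $S\setminus L^s$.
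\end{enumerate}
\end{corollary}

\begin{proof}
Put $v'=D\Theta(v)$. We have
\[
D\Gamma(v)=DX^{\tau}(v)+d\tau(v)\,X,
\]
so $\|v'\|\asymp|D\Gamma(v)|\asymp|DX^\tau(v)|_N$. For $v\in\cC$, the case $t=t'=\tau$ of \eqref{e.growth} bounds $|DX^\tau(v)|$ by a constant times $\|v'\|$. Item 2 follows.

For item 1, take $\cC=\{|v_V|\ge\eps\|v\|\}$. If $v\notin\cC$, then $|v_V|\le\eps\|v\|$. If $v\in\cC$ and $\tau$ is large enough, the case $t=0$, $t'=\tau$ of \eqref{e.growth} gives $|v_V|\le\|v\|\le\eps\|v'\|$. This is the required bound on $|v_V|$. The same argument for $-X$ bounds $|v'_H|$.
\end{proof}

\section{Normal form on a strip}\label{s.normal}

In this section $B$ is a component of $S\setminus L^s$, and $B'=\Theta(B)$ is the corresponding component of $S\setminus L^u$. Constants may depend on $B$. We write $o(1)$ for a function tending to $0$ at infinity in the strip, that is, as the point leaves every compact subset. This includes approaching the two boundary leaves.

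\subsection{Coordinates on a strip}

\begin{lemma}\label{l.chart}
There are a $C^1$ diffeomorphism $(x,y)\colon B\to\RR\times I$, a bounded positive continuous function $w=w(x)$ and a constant $C$ such that, for all $v\in TB$,
\begin{gather}
C^{-1}\|v\|\le|dx(v)|+w\,|dy(v)|\le C\|v\|,\label{e.c1}\\
|v_V|\le\tfrac14\|v\|+Cw\,|dy(v)|,\label{e.c2}\\
w\,|dy(v)|\le C|v_V|+o(1)\|v\|.\label{e.c3}
\end{gather}
Moreover, $\partial_y$ is tangent to a line field on $S$ which is continuous and transverse to $H$.
\end{lemma}

\begin{proof}
\emph{Step 1: the coordinate $x$.} Choose a smooth line field $F$ on $S$ transverse to $H$, and orient it on the disc $B$. In a small flow box of $F$, the lamination $L^s$ is a closed family of disjoint graphs with bounded slopes. In particular:
\begin{itemize}
\item[$(*)$] a point at small distance $\delta$ from $L^s$ is joined to $L^s$ by an $F$-arc of length $O(\delta)$.
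\end{itemize}
Every half-leaf of $F$ starting in $B$ reaches $L^s$. Otherwise, by $(*)$, it would stay in a compact subset of the plane $B$, contradicting the Poincar\'e--Bendixson theorem.

Take a boundary leaf from which $F$ enters $B$. It is non-compact; let $\gamma\colon\RR\to S$ parametrize it by arc length. Let $e(x,s)$, $0\le s\le w(x)$, be the unit speed $F$-arc which enters $B$ at $\gamma(x)$ and stops at its first return to $L^s$. The flow boxes show that nearby arcs end on the same local leaf. Thus $w$ is $C^1$, and the interiors of these arcs fill an open subset of $B$. The open sets obtained from the different possible leaves partition $B$, so there is only one. Hence $e$ is a diffeomorphism from $\{0<s<w(x)\}$ onto $B$, and a $C^1$ immersion up to the boundary. As $|x|\to\infty$, the midpoint of the arc leaves every compact subset of $B$, so $w(x)\to0$ by $(*)$.

\emph{Step 2: rescaling.} Put $z=2s/w(x)-1\in[-1,1]$. In the coordinates $(x,z)$,
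\[
\partial_z=\tfrac12\,w(x)\,\partial_se,\qquad \partial_x=\partial_xe+\tfrac12(1+z)\,w'(x)\,\partial_se ,
\]
and $\partial_x\in H$ for $z=\pm1$. Let $|x|\to\infty$, and work in local charts of $S$. Since $F$ is smooth and $w\to0$, we have $\partial_xe-\gamma'(x)\to0$ uniformly in $s$. Since $H$ is uniformly continuous and transverse to $F$, the condition $\partial_x\in H$ at $z=1$ forces $w'(x)\to0$. So $\partial_x-\gamma'(x)\to0$ uniformly in $z$.

By compactness of the remaining part of $\RR\times[-1,1]$, we conclude that $\|\partial_x\|\asymp1$, that $\|\partial_z\|\asymp w$, and that the angle between these vectors is bounded below. Furthermore, $H$ is spanned by $\partial_x+h\,\partial_z$, where $h$ is continuous and $wh=o(1)$.

\emph{Step 3: the coordinate $y$.} Choose a smooth function $\tilde h$ with compact support in $\RR\times I$, with $w|h-\tilde h|$ so small that the vector field $A=\partial_x+\tilde h\,\partial_z$ satisfies $|A_V|\le\frac14\|A\|$. Note that $|A_V|=o(1)$. Let $y$ be the first integral of $A$ which equals $z$ for $x$ near $-\infty$. For $x$ near $+\infty$ it is a fixed diffeomorphism of $[-1,1]$ applied to $z$, so $\partial y/\partial z\asymp1$.

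In the coordinates $(x,y)$, each vector is $v=dx(v)A+u$ with $u=dy(v)\,\partial_y\in F$, and
\[
\|u\|\asymp|u_V|\asymp w\,|dy(v)| .
\]
The field $A$ has length $\asymp1$ and its angle with $F$ is bounded below, which gives \eqref{e.c1}. The inequality $|v_V|\le\frac14\|v-u\|+\|u\|$ gives \eqref{e.c2}. The inequality $|u_V|\le|v_V|+|dx(v)|\,|A_V|$ gives \eqref{e.c3}.
\end{proof}

Exchanging the roles of the two laminations, we get coordinates $(\xi,\eta)\colon B'\to I\times\RR$ and a bounded positive function $\omega=\omega(\eta)$. They satisfy \eqref{e.c1}--\eqref{e.c3} with $\eta,\xi,\omega,v_H$ in place of $x,y,w,v_V$. We use one constant $C$ for both strips.

\subsection{Cross form of the return map}

Through $\Theta$, we regard $\xi$ and $\eta$ as functions on $B$. For a function $b$ of $(x,\eta)$ we write $|Db|=\max(|\partial_xb|,|\partial_\eta b|)$.

\begin{proposition}\label{p.cross}
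The map $\Phi=(x,\eta)\colon B\to\RR^2$ is proper. For every $\eps>0$ there is a square $Q=[-R,R]^2$ such that $\Phi$ is a diffeomorphism from $B\setminus\Phi^{-1}(Q)$ onto $\RR^2\setminus Q$. Define $a,b\colon\RR^2\setminus Q\to I$ by
\[
y=b(x,\eta),\qquad\xi=a(x,\eta).
\]
Then, after possibly changing the signs of $y$ and $\xi$:
\begin{enumerate}
\item $w(x)\,|Db|\le\eps$ and $\omega(\eta)\,|Da|\le\eps$;
\item $\partial_\eta b>0$, and $b\to\pm1$ as $\eta\to\pm\infty$, locally uniformly in $x$;
\item $\partial_xa>0$, and $a\to\pm1$ as $x\to\pm\infty$, locally uniformly in $\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v\in TB$ put $m=\max(\|v\|,\|D\Theta(v)\|)$. Item 1 of Corollary~\ref{c.crossing}, together with \eqref{e.c3} in both strips, gives
\[
w\,|dy(v)|+\omega\,|d\xi(v)|\le o(1)\,m .
\]
By \eqref{e.c1} in both strips, there is therefore a compact set $K\subset B$ outside which
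\begin{gather}
m\le2C\big(|dx(v)|+|d\eta(v)|\big),\label{e.m}\\
w\,|dy(v)|+\omega\,|d\xi(v)|\le\eps\big(|dx(v)|+|d\eta(v)|\big).\label{e.small}
\end{gather}
By \eqref{e.m}, $\Phi$ is a local diffeomorphism outside $K$.

Let us prove properness. Choose $y_0<1$ with $K\subset\{|y|<y_0\}$. On $\{|y|\ge y_0\}$, apply \eqref{e.m} and item 2 of Corollary~\ref{c.crossing} to $v=\partial_y$. We obtain $\partial_y\eta\ne0$ and $|\partial_y\tau|\le C'|\partial_y\eta|$ for some constant $C'$. Since $\partial_y\eta$ keeps its sign on each vertical segment of this region, integration gives
\[
|\tau(x,y)-\tau(x,\pm y_0)|\le C'\,|\eta(x,y)-\eta(x,\pm y_0)|\qquad\text{for }\pm y\ge y_0 .
\]
So $\tau$ is bounded on any set where $x$ and $\eta$ are bounded. As $B\cap\{\tau\le T\}$ is compact, $\Phi$ is proper.

Choose $Q$ containing $\Phi(K)$. Over the connected set $\RR^2\setminus Q$, the map $\Phi$ is a proper local diffeomorphism, hence a covering. For large $x$ the segment $\{x\}\times I$ misses $K$. On this segment $\eta$ is strictly monotone and proper, hence a bijection onto $\RR$. So the covering has exactly one sheet.

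Item 1 now follows from \eqref{e.small}. The maps $(x,\eta)\mapsto(x,b)$ and $(x,\eta)\mapsto(a,\eta)$ are local diffeomorphisms, so $\partial_\eta b$ and $\partial_xa$ do not vanish. They have constant signs on $\RR^2\setminus Q$, which we may take to be positive. When $\eta\to\pm\infty$ with $x$ bounded, the point $(x,b(x,\eta))$ leaves every compact subset of $B$, because $\eta$ is continuous on $B$. Thus $|b|\to1$, and monotonicity determines the sign. This proves item 2, and item 3 is symmetric.
\end{proof}

\section{Perturbation of the return map and proof of Theorem~\ref{t.main}}\label{s.perturbation}

\subsection{Reduction to a single strip}

We first check that Definition~\ref{d.hyp} is strong enough to give an Anosov flow.

\begin{lemma}\label{l.criterion}
Let $\psi\colon\partial^{out}U\to S$ be a diffeomorphism equal to $\varphi$ near $\cL^u$. If $f=\psi\circ\Gamma$ is $\frac12$-hyperbolic at every point of $S\setminus L^s$, then the flow induced by $X$ on $U/\psi$ is Anosov.
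\end{lemma}

\begin{proof}
Consider the admissible cone field $\cC^u=\{|v_H|\le|v_V|\}$. For $v\in\cC^u$ we have $\|v\|=|v_V|$. Definition~\ref{d.hyp} then gives first $\|Df(v)\|\ge2\|v\|$, and next $Df(v)\in\cC^u$.

Let $N$ be the normal bundle of the flow on $U/\psi$, and $P^t$ the induced linear flow on $N$. Over $S$ we identify $N$ with $TS$ and use the norm $\|\cdot\|$. Elsewhere we let $\|\cdot\|$ stand for $|\cdot|_N$. This norm is uniformly equivalent to a continuous one. We claim that there are $c',\mu>0$ such that every fibre $N_p$ contains a vector $u\ne0$ with
\begin{equation}\label{e.unstable}
\|P^{t'}u\|\ge c'e^{\mu(t'-t)}\|P^tu\|\qquad\text{for all }t\le t'.
\end{equation}

Suppose that the negative orbit of $p$ meets $S$ infinitely often. The images in $N_p$ of the cones $\cC^u$ at these crossings form a decreasing sequence of closed cones, and we take $u\neq0$ in their intersection. Otherwise, the negative orbit eventually lies in $W^u(\Lambda)$, and we take $u$ whose remote past iterates are tangent to this lamination. If the orbit ever meets $S$, its first crossing is then on $L^u$, where the iterate of $u$ lies in $V\subset\cC^u$. In both cases, $P^tu\in\cC^u$ at every crossing of $S$, past or future.

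Cut the orbit at these crossings. On each piece we have $\|P^{t'}u\|\ge ce^{\lambda(t'-t)}\|P^tu\|$ with uniform $c,\lambda>0$. This follows from Lemma~\ref{l.growth} if the piece starts on $S$, and from (F1) if it does not. During a complete passage from $S$ to $S$, of duration $\tau$, the norm is multiplied by at least
\[
\max(2,\,ce^{\lambda\tau})\ge e^{\mu\tau},
\]
provided that $\mu\in(0,\lambda)$ is small enough. Any time interval consists of complete passages and at most two incomplete ones. This proves \eqref{e.unstable}.

Reversing time, we also find in each fibre a vector $s\ne0$ which is uniformly contracted along the whole orbit. The vectors $u$ and $s$ are independent. Hence $\RR u$ is exactly the set of vectors of $N_p$ that stay bounded in the past, and $\RR s$ the set of those that stay bounded in the future. These two line fields are therefore invariant. They are continuous, because the uniform estimates pass to limits. We conclude by (F3).
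\end{proof}

The perturbation we need is provided by the following statement.

\begin{proposition}\label{p.strip}
For every component $B$ of $S\setminus L^s$, there is a $C^1$ diffeomorphism $\widetilde\Theta\colon B\to\Theta(B)$ which equals $\Theta$ outside a compact subset of $B$ and is $\frac13$-hyperbolic at every point.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main} assuming Proposition~\ref{p.strip}]
By Corollary~\ref{c.crossing}, $\Theta$ is $\frac13$-hyperbolic outside a compact subset of $S\setminus L^s$. This subset meets only finitely many strips $B_1,\dots,B_n$. Let $\widetilde\Theta_i$ be the map given by Proposition~\ref{p.strip} on $B_i$. Define $g=\widetilde\Theta_i\circ\Theta^{-1}$ on $\Theta(B_i)$, and $g=\mathrm{id}$ elsewhere. Then $g$ is a $C^1$ diffeomorphism of $S$, compactly supported in the union of the discs $\Theta(B_i)$, and $g\circ\Theta$ is everywhere $\frac13$-hyperbolic.

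Approximate $g$ in the $C^1$ topology by a smooth diffeomorphism $g_1$, supported in a fixed compact subset of the same discs. If the approximation is close enough, $g_1\circ\Theta$ is everywhere $\frac12$-hyperbolic. Lemma~\ref{l.criterion} then applies to $\psi=g_1\circ\varphi$. Finally, (F4) gives in each disc $\Theta(B_i)$ a compactly supported isotopy from the identity to $g_1$. These discs are disjoint from $L^u=\varphi(\cL^u)$, as required.
\end{proof}

\subsection{Flattening the cross form: proof of Proposition~\ref{p.strip}}

Let $C$ be the constant of Lemma~\ref{l.chart} for $B$ and $B'=\Theta(B)$. Put $\eps=1/(48C^2)$, and let $Q=[-R,R]^2$, $a$ and $b$ be given by Proposition~\ref{p.cross}.

\begin{lemma}\label{l.flatten}
There is a $C^1$ function $\tilde b\colon\RR^2\to I$, equal to $b$ outside a compact set, such that $\partial_\eta\tilde b>0$ and $w(x)\,|D\tilde b|\le2\eps$ everywhere.
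\end{lemma}

\begin{proof}
Fix $0<\delta<\frac12$ with $3\delta\sup w\le\eps$. By a \emph{slow bump} we mean a smooth, even, compactly supported function $\RR\to[0,1]$ which is non-increasing on $[0,+\infty)$ and whose derivative is bounded by $\delta$.

Choose a slow bump $\rho$ equal to $1$ near $[-R,R]$. By item 2 of Proposition~\ref{p.cross}, there is $R'>R$ such that
\begin{equation}\label{e.sign}
\pm\, b(x,\eta)>\tfrac12\qquad\text{whenever }x\in\operatorname{supp}\rho\text{ and }\pm\eta\ge R' .
\end{equation}
Then choose a slow bump $\sigma$ equal to $1$ on $[-R',R']$, and set
\[
\chi(x,\eta)=\rho(x)\,\sigma(\eta),\qquad b_0(\eta)=\delta\tanh\eta,\qquad \tilde b=(1-\chi)\,b+\chi\,b_0 .
\]
Since $\chi=1$ near $Q$, the function $\tilde b$ is defined and $C^1$ on all of $\RR^2$. It takes values in $I$ and equals $b$ outside the support of $\chi$. Its derivative is
\[
D\tilde b=(1-\chi)\,Db+\chi\,Db_0+(b_0-b)\,D\chi .
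\]
Hence $w\,|D\tilde b|\le\eps+3\delta\sup w\le2\eps$. In the $\eta$ direction, the first two terms have a positive sum. The third one is $(b_0-b)\,\rho(x)\,\sigma'(\eta)$. Where it is non-zero, \eqref{e.sign} shows that $b_0-b$ has the sign of $-\eta$, and so does $\sigma'(\eta)$. Thus this term is non-negative, and $\partial_\eta\tilde b>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.strip}]
Let $\tilde b$ be given by Lemma~\ref{l.flatten}. The same lemma, with the variables exchanged, gives $\tilde a\colon\RR^2\to I$, equal to $a$ outside a compact set, with $\partial_x\tilde a>0$ and $\omega(\eta)\,|D\tilde a|\le2\eps$. Each $\tilde b(x,\cdot)$ and each $\tilde a(\cdot,\eta)$ is a diffeomorphism from $\RR$ onto $I$. Therefore
\[
(x,\eta)\mapsto\big(x,\tilde b(x,\eta)\big)\qquad\text{and}\qquad(x,\eta)\mapsto\big(\tilde a(x,\eta),\eta\big)
\]
are diffeomorphisms from $\RR^2$ onto $B$ and $B'$ respectively. We define $\widetilde\Theta\colon B\to B'$ by
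\[
\widetilde\Theta\big(x,\tilde b(x,\eta)\big)=\big(\tilde a(x,\eta),\eta\big).
\]
It equals $\Theta$ outside a compact subset of $B$, because $(\tilde a,\tilde b)=(a,b)$ outside a compact subset of $\RR^2$.

Let $v\in TB$, $v'=D\widetilde\Theta(v)$ and $m=\max(\|v\|,\|v'\|)$. Differentiating $y=\tilde b(x,\eta)$ and using \eqref{e.c1} in both strips, we get
\[
w\,|dy(v)|\le2\eps\big(|dx(v)|+|d\eta(v')|\big)\le4C\eps\,m .
\]
By \eqref{e.c2},
\[
|v_V|\le\big(\tfrac14+4C^2\eps\big)\,m=\tfrac13\,m .
\]
The same computation with $\tilde a$ gives $|v'_H|\le\frac13m$. This proves Proposition~\ref{p.strip}, and with it Theorems~\ref{t.main} and~\ref{t.BBY}.
\end{proof}

\begin{remark}
Some applications in \cite{BBY} glue only a union $T^{out}$ of exit components to a union $T^{in}$ of entrance components. The proof covers this case too. One takes $S=T^{in}$ and restricts $\Theta$ to the strips that $\Gamma$ maps into $T^{out}$. An orbit which never leaves $U/\psi$ crosses no other strip, and the proof of Lemma~\ref{l.criterion} treats each orbit separately. The conclusion is then that $U/\psi$, with the flow induced by $X$, is a hyperbolic plug.
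\end{remark}

\end{document}
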